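# Sparse quadratic optimization on trees and one-dimensional Mumford–Shah in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider minimizing a convex quadratic $\frac12x^\top Qx+c^\top x$ plus a fixed charge for each nonzero variable. When $Q$ is tridiagonal, is supported on a tree, or has a tridiagonal inverse, the best known exact algorithms take quadratic time in the worst case. We solve the first two cases in $O(n\log n)$ operations, which is optimal for trees, and the third in $O(n\log^2n)$. The tree algorithm allows nonconvex piecewise quadratic vertex costs, so it also solves box-constrained quadratic programs on forests in $O(n\log n)$ operations. The third case includes the one-dimensional Mumford–Shah, Potts and $\ell_0$ spike deconvolution problems. The main tool is an exact local pruning test whose moment of failure can be computed in advance.

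## 1. Introduction

*Convex quadratic optimization with indicators* is the problem

$$\min_{x\in\mathbb R^n}\ \tfrac12x^\top Qx+c^\top x+\sum_i\lambda_i\mathbf 1[x_i\ne0],\qquad Q\succ0,\ \lambda\ge0.\tag{P}$$

It contains best-subset regression and is NP-hard in general.

### Previous and new bounds

The table lists the best worst-case bounds I know of for exact algorithms.

| Problem | Previous bound | This paper |
|---|---|---|
| (P), $Q$ tridiagonal | $O(n^2)$, Liu et al. [1] | $O(n\log n)$ |
| (P), $Q$ supported on a tree | $O(n^2)$, Bhathena et al. [2] | $\Theta(n\log n)$ |
| Nonconvex box-constrained QP on a forest | $O(n^2)$, Del Pia and Khajavirad [3] | $O(n\log n)$ |
| (P), $Q^{-1}$ tridiagonal | $O(n^2)$, Lee, Gómez and Atamtürk [4] | $O(n\log^2n)$ |
| 1D Mumford–Shah, Potts, $\ell_0$ deconvolution | $O(n^2)$ [5, 6, 7] | $O(n\log^2n)$ |
| Least-squares $K$-segmentation (V-optimal histograms) | $O(Kn^2)$ [8, 9] | $O(Kn\log^2n)$ |

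Better bounds were known under assumptions on the data. These include a margin condition, for trees with boundedly many leaves [10], and distributional assumptions [11, 12].

Our algorithms are deterministic and need no such assumptions. An *operation* is an exact $+,-,\times,\div$, a comparison, or a memory access. We make no claim about floating-point stability.

A function $\varphi:\mathbb R\to\mathbb R\cup\{+\infty\}$ is *piecewise quadratic with $m$ breakpoints* if, on each of the $m+1$ open intervals they determine, it is either $+\infty$ or a polynomial of degree at most two.

**Theorem 1.** Let $(V,E)$ be a forest and let

$$F(x)=\sum_{v\in V}\varphi_v(x_v)+\sum_{vw\in E}Q_{vw}x_vx_w,$$

where each $\varphi_v\not\equiv+\infty$ is lower semicontinuous and piecewise quadratic with $m_v$ breakpoints. Suppose that $F(x)\ge\varepsilon\|x\|^2-C$ for some $\varepsilon>0$ and $C$, which need not be known. Then a global minimizer can be found in $O(N\log N)$ operations, where $N=\sum_v(m_v+1)$. On rational input the algorithm is strongly polynomial.

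The growth condition holds for (P), and it holds whenever the variables are bounded. So Theorem 1 gives the upper bounds in the first three rows.

**Theorem 2.** Given a tridiagonal matrix $Q^{-1}\succ0$, problem (P) can be solved in $O(n\log^2n)$ operations. With the additional constraint $\|x\|_0\le K$, it can be solved in $O(Kn\log^2n)$ operations.

**Corollary 3.** Let $w_i>0$, $\alpha_i\in(0,\infty]$, $\lambda_i\ge0$ and $y_i,\gamma_i\in\mathbb R$, with the convention $\infty\cdot0=0$. A global minimizer of

$$\sum_{i=1}^n w_i(z_i-y_i)^2+\sum_{i=1}^{n-1}\min\{\alpha_i(z_{i+1}-\gamma_iz_i)^2,\ \lambda_i\}$$

can be found in $O(n\log^2n)$ operations. A best least-squares fit with at most $K$ constant segments can be found in $O(Kn\log^2n)$ operations.

The case $\gamma=1$ is the Mumford–Shah, or weak string, model. With $\alpha=\infty$ we get the Potts model when $\gamma=1$, and the deconvolution problem of [7], without sign constraints, when $0<\gamma<1$.

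Section 6 shows that Theorem 1 is optimal. It also shows that Theorem 2 does not extend from paths to trees unless P = NP.

### The idea and related work

Tatti [13] speeds up sequence segmentation with a local test. A candidate boundary receives one interval from its left side and one from its right side. Once the intervals meet they continue to meet, and the candidate can be discarded forever. His test is only sufficient, and it is repeated for every surviving candidate at every step. The worst case therefore remains quadratic.

Our test has a similar form but acts on the pieces of a value function. The two neighbours of a piece each claim a growing interval of it, and the piece is discarded when these intervals meet. Three further facts give a worst-case bound:

1. The local test is exact: if every piece passes it, every piece is needed.
2. The moment of failure is a single number, determined by the piece and its two neighbours.
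3. The steps of the dynamic program transform these numbers by increasing maps, so survivors need not be retested.

Several ingredients are borrowed. Pruning value functions goes back to Rigaill [14]. The tree recursion, its link with convex envelopes, and the linear bound on the number of pieces appear in [2, 3]. Search trees with lazy transformations were used for *convex* dynamic programs by Agarwal, Phillips and Sadri [15]. Failure times of certificates come from kinetic data structures [16], and our merge follows Brown and Tarjan [17].

## 2. An exact local pruning rule

Throughout, "polynomial" means a polynomial of degree at most two, and its *curvature* is its second derivative. For $\tau>0$ define the Moreau envelope

$$H_\tau f(x)=\inf_y\Big[f(y)+\frac{(x-y)^2}{2\tau}\Big]=\sup\Big\{z:\ z-\frac{(\cdot-x)^2}{2\tau}\le f\Big\}.\tag{1}$$

### 2.1 Chains

A *piece* is an arc or a post. An *arc* is a polynomial. A *post* $(u,z)$ is the function equal to $z$ at $u$ and to $+\infty$ elsewhere. We write $a_P$ for the curvature of a piece $P$, with $a_P=+\infty$ for a post.

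An ordered pair $(L,R)$ of distinct pieces forms a *junction* in the following cases.

- **(J1)** Both are arcs, and there is a point $u$ with $L(u)=R(u)$ and $\delta:=L'(u)-R'(u)\ge0$. Such a point is unique, because $L-R$ is nonzero and has degree at most two.
- **(J2)** One is a post $(u,z)$, the other is an arc $q$, and $\Delta:=q(u)-z\ge0$.
- **(J3)** Both are posts, and $L$ is strictly to the left of $R$.

In (J1) and (J2), the junction is *located at* $u$.

A *chain* is a nonempty list of pieces $P_1,\dots,P_m$ in which consecutive pieces form junctions and the following conditions hold.

- **(C1)** The left junction of each arc is strictly to the left of its right junction. A missing junction at an end of the list is placed at $-\infty$ or $+\infty$.
- **(C2)** If a post at $u$ lies between arcs $L$ and $R$, and both its junctions have $\Delta=0$, then $L'(u)<R'(u)$.

The *cell* of an arc is the closed interval between its junctions. The cell of a post is its position. The chain *represents* the function

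$$f(y)=\min\{P_i(y):y\text{ is in the cell of }P_i\},\qquad\min\emptyset=+\infty.$$

A chain without posts is *plain*. Plain chains represent exactly the continuous piecewise quadratic functions $f:\mathbb R\to\mathbb R$ with $f'(u-)\ge f'(u+)$ for all $u$.

### 2.2 Bridges and thresholds

A polynomial $W$ *touches* a piece $P$ at $y$ if $W\le P$ on $\mathbb R$ and $W(y)=P(y)$. An *$r$-bridge* of $(L,R)$ is a polynomial of curvature $r$ that touches $L$ at a point $y_L$ and $R$ at a point $y_R\ge y_L$.

**Lemma 4.** Let $L\ne R$ be pieces, let $r<\min(a_L,a_R)$, and put $\kappa_P=a_P-r$. Then $(L,R)$ has an $r$-bridge if and only if it forms a junction, and the bridge is unique. On an arc $P$ of the pair, the contact point lies on $P$'s side of $u$, at distance

$$\frac{\eta}{\sqrt{\kappa_P}},\qquad\text{where }\ \eta=\frac{\delta}{\sqrt{\kappa_L}+\sqrt{\kappa_R}}\ \text{ in (J1)},\qquad\eta=\sqrt{2\Delta}\ \text{ in (J2)}.\tag{2}$$

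*Proof.* A polynomial $W$ of curvature $r$ touches an arc $P$ at $y_P$ exactly when

$$W=P-\tfrac12\kappa_P(\cdot-y_P)^2.\tag{3}$$

Suppose two arcs have a bridge. Choose $u\in[y_L,y_R]$ with $\sqrt{\kappa_L}(u-y_L)=\sqrt{\kappa_R}(y_R-u)=:\eta$. By (3), $L(u)=R(u)$ and $\delta=(\sqrt{\kappa_L}+\sqrt{\kappa_R})\eta\ge0$. This gives (J1), formula (2), and uniqueness.

Conversely, given (J1), define $y_L$ and $y_R$ by (2). The two polynomials (3) then have the same value, slope and curvature at $u$. So they coincide and form a bridge.

For a post and an arc $P$, the condition $W(u)=z$ reads $\Delta=\frac12\kappa_P(u-y_P)^2$, which gives the claim. Two distinct posts lie on a polynomial of curvature $r$ exactly when their positions differ, and that polynomial is unique. ∎

Fix a chain. Write $a_i$ for the curvature of $P_i$, and $\bar a_i$ for the least curvature among $P_i$ and its neighbours. For an interior piece and $r<\bar a_i$, let $W_-$ and $W_+$ be its left and right $r$-bridges. Define its *width* by

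$$\omega_i(r)=\begin{cases}y_+-y_-&\text{if }P_i\text{ is an arc that }W_\pm\text{ touch at }y_\pm,\\ W_+'(u)-W_-'(u)&\text{if }P_i\text{ is a post at }u.\end{cases}$$

The first and last pieces have width $+\infty$.

For an arc, the bridges claim intervals of lengths (2) at the two ends of its cell. The width is positive exactly when these intervals have not met. This resembles Tatti's test.

**Lemma 5.** Each $\omega_i$ is continuous and nonincreasing, and is positive for all sufficiently negative $r$.

*Proof.* The distances (2) are continuous and nondecreasing in $r$, and tend to $0$ as $r\to-\infty$. With (C1), this proves the claim for arcs.

For a post $(u,z)$ followed by an arc $R$ or by a post $(u',z')$, we have respectively

$$W_+'(u)=R'(u)+\sqrt{2\Delta(a_R-r)}\qquad\text{or}\qquad W_+'(u)=\frac{z'-z}{u'-u}-\frac{r(u'-u)}2.$$

Both expressions are continuous and nonincreasing in $r$. They tend to $+\infty$ as $r\to-\infty$, except for an arc with $\Delta=0$. The same holds for $-W_-'(u)$ by symmetry. If both sides are exceptional, the width is $R'(u)-L'(u)$, which is positive by (C2). ∎

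Define the *threshold* of $P_i$, and that of the chain, by

$$\theta_i=\sup\{r<\bar a_i:\omega_i(r)>0\}\in(-\infty,+\infty],\qquad\theta=\min_i\theta_i.$$

By Lemma 5,

$$r<\theta_i\iff r<\bar a_i\ \text{ and }\ \omega_i(r)>0.\tag{4}$$

For $r<\theta$, the *core* of an arc is the interval $[y_-,y_+]$. For an end arc, the core extends to infinity on the outer side. Let $G_r$ be the function that follows each arc on its core, passes through each post, and follows each bridge between its contact points. Beyond an end post, set $G_r=+\infty$.

**Lemma 6.** For $r<\theta$, the function $G_r(y)-ry^2/2$ is convex, and $G_r\le f$. A polynomial $W$ of curvature at least $r$ satisfies $W\le f$ if and only if $W\le G_r$.

*Proof.* The function $G_r$ is continuous on its domain, which is an interval. The slope of $G_r-ry^2/2$ is constant along bridges and nondecreasing along cores. It does not jump where a bridge touches an arc, and it increases by the width at an interior post. This proves convexity.

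Bridges lie below the pieces they touch. Hence $G_r\le P_i$ on the cell of each $P_i$, and so $G_r\le f$, with equality on cores and at posts.

If $W\le f$, it follows that $W\le G_r$ on cores and at posts. Between the contact points of a bridge, $W-G_r$ is convex and is nonpositive at both ends. So $W\le G_r$ everywhere. The converse follows from $G_r\le f$. ∎

### 2.3 Pruning

**Lemma 7.** Suppose $\theta<\min(a_1,a_m)$. Then all bridges, contact points and widths have limits as $r\uparrow\theta$. Call $P_i$ *dead* if $a_i=\theta$ or its limiting width is zero.

1. Every dead piece has threshold $\theta$. Every piece of threshold $\theta$ is dead or adjacent to a dead piece.
2. Deleting all dead pieces leaves a chain with the same end pieces and with threshold greater than $\theta$.
3. If the new chain represents $\tilde f$, then $H_\tau\tilde f=H_\tau f$ whenever $-1/\tau\ge\theta$.

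*Proof.* All curvatures are at least $\theta$. Suppose $a_i=\theta$. Then $P_i$ is an interior arc, so its cell is bounded. Its width is positive for $r<\theta$, so its two distances (2) stay bounded as $r\uparrow\theta$. Since $\kappa_{P_i}\to0$, this forces $\delta=0$ or $\Delta=0$ at each of its junctions. The contact points of these two bridges therefore stay at the junctions. By (3), both bridges tend to $P_i$ itself.

At every other junction, Lemma 4 applies at $r=\theta$, and its formulas are continuous there. So all the limits exist. The limiting widths are nonnegative, and the proof of Lemma 6 applies unchanged to the resulting function $G_\theta$.

(1) A dead piece has $\theta_i\le\theta$ by (4). If neither $P_i$ nor a neighbour is dead, then $\bar a_i>\theta$ and $\omega_i(\theta)>0$, so $\theta_i>\theta$.

(2) The end pieces are not dead. We claim that the two limiting bridges of a dead piece coincide. This was shown above when $a_i=\theta$. For an arc of width zero it follows from (3). For a post of width zero, the bridges have the same value, slope and curvature at the post.

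Consequently, any two consecutive survivors $L,R$ are touched by a common polynomial of curvature $\theta$, at their old contact points $y_L\le y_R$.

We check that $L\ne R$. Otherwise they were not adjacent in the old chain, and $y_L=y_R$ because $a_L>\theta$. All cells between them then lie at this one point. Posts of a chain have distinct positions, so exactly one post lies between $L$ and $R$, both of these are arcs, and both junctions have $\Delta=0$. Now $L=R$ contradicts (C2).

By Lemma 4, $(L,R)$ forms a junction and the common polynomial is its $\theta$-bridge. Thus every survivor keeps its bridges and its positive width at $r=\theta$. Positive widths imply (C1) and (C2). All surviving curvatures exceed $\theta$, so by (4) all new thresholds exceed $\theta$.

(3) The two chains have the same $G_\theta$. By Lemma 6, the same polynomials of curvature $-1/\tau$ lie below $f$ and below $\tilde f$. Now apply (1). ∎

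### 2.4 Thresholds keep their order

Encode the arc $\frac12ay^2+by+c$ and the post $(u,z)$, up to a nonzero factor, by

$$(1,\ a,\ b,\ c,\ ac-b^2/2)\qquad\text{and}\qquad(0,\ 1,\ -u,\ u^2/2,\ z).$$

Completing the square shows that, on pieces of curvature greater than $-1/\tau$, the map $H_\tau$ acts by

$$(h,a,b,c,e)\mapsto(h+\tau a,\ a,\ b,\ c+\tau e,\ e).\tag{5}$$

Adding an arc with code $(h_0,a_0,b_0,c_0,e_0)$ sends $(h,a,b,c,e)$ to

$$(hh_0,\ ah_0+ha_0,\ bh_0+hb_0,\ ch_0+hc_0,\ eh_0+he_0+ac_0+ca_0-bb_0).\tag{6}$$

Both maps are linear. The map (5) is injective, and it turns a piece of curvature $a$ into an arc of curvature

$$\mu(a)=\frac a{1+\tau a},\qquad\mu(+\infty)=\frac1\tau.$$

The function $\mu$ is strictly increasing on $(-1/\tau,+\infty]$.

**Lemma 8.**

1. Adding a polynomial $q$ to $P_i$ and its neighbours changes $\theta_i$ to $\theta_i+q''$.
2. If $\theta>-1/\tau$, then $H_\tau P_1,\dots,H_\tau P_m$ is a plain chain representing $H_\tau f$. Its thresholds are $\mu(\theta_1),\dots,\mu(\theta_m)$.

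*Proof.* (1) Adding $q$ turns $r$-bridges into $(r+q'')$-bridges and preserves widths.

(2) Put $\sigma_i=1+\tau a_i$ for an arc and $\sigma_i=\tau$ for a post. In both cases $\sigma_i>0$. If $W$ touches $P_i$ at $y$, put $X=y+\tau W'(y)$. For an arc we have $W'(y)=P_i'(y)$. So, for arcs and posts alike, the two $r$-bridges of an interior piece give values with

$$X_+-X_-=\sigma_i\,\omega_i(r).\tag{7}$$

First take $r=-1/\tau$. Then $X$ is the position of the apex of $W$. By (7), the apex positions $x_1,\dots,x_{m-1}$ of the bridges are strictly increasing. Put $x_0=-\infty$ and $x_m=+\infty$.

Let $x\in[x_{i-1},x_i]$, and let $W$ be the polynomial of curvature $r$ with apex position $x$ that touches $P_i$. It touches an arc within its core, and it touches a post with a slope between those of the adjacent bridges. By the convexity in Lemma 6, $W\le G_r\le f$, with equality at the contact point. So (1) gives $H_\tau f(x)=H_\tau P_i(x)$.

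Consecutive images are distinct because (5) is injective. The function $H_\tau f(x)-x^2/(2\tau)$ is an infimum of affine functions, so it is concave. Hence the images form a plain chain.

Now take $-1/\tau<r<\bar a_i$. Suppose $W$ has curvature $r$ and touches a piece $P$ at $y$. Then $H_\tau W\le H_\tau P$, and

$$H_\tau W(X)=W(y)+\frac{(X-y)^2}{2\tau}=P(y)+\frac{(X-y)^2}{2\tau}\ge H_\tau P(X).$$

So $H_\tau W$ touches $H_\tau P$ at $X$. The map $y\mapsto y+\tau W'(y)$ is increasing, so $r$-bridges become $\mu(r)$-bridges. By (7), the new width at $\mu(r)$ is $\sigma_i\omega_i(r)$. Finally, $\mu$ maps $(-1/\tau,\bar a_i)$ increasingly onto $(-\infty,\mu(\bar a_i))$. The new threshold is therefore $\mu(\theta_i)$. ∎

## 3. The data structure

**Proposition 9.** Chains with $O(N)$ pieces can be stored so as to support the following procedures. In each bound, $d$ is the number of pieces that the call deletes.

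- **Evaluate.** Given a plain chain and a point $x$, return an arc whose cell contains $x$. The cost is $O(\log N)$.
- **Envelope.** Given a chain whose end pieces have curvature greater than $-1/\tau$, replace $f$ by $H_\tau f$. The result is plain, no pieces are created, and the cost is $O(1+d\log N)$.
- **AddCost.** Add to a plain chain a function $\varphi$ as in Theorem 1, with $m$ breakpoints. At most $2m$ pieces are created, and the cost is $O((m+1+d)\log N)$.
- **Sum.** Replace two plain chains, with at most $p$ and $q$ pieces where $p\le q$, by their sum. The total number of pieces drops by at least $d$, and the cost is $O(p\log(1+q/p)+d\log N)$.

*Proof.* The *record* of a piece consists of its code and the codes of its neighbours. It determines the cell and the threshold of the piece.

We need to compare thresholds or cell endpoints with each other and with given numbers. We also need to test whether a piece of minimum threshold is dead. Each such test is a fixed first-order statement about a constant number of reals. By Tarski–Seidenberg quantifier elimination, it is equivalent to a fixed Boolean combination of sign conditions on integer polynomials (of any fixed degree). It therefore costs $O(1)$ operations, and no root is ever extracted.

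Store the records in order at the leaves of a 2–3 tree. Each internal node stores:

- the records of its first and last leaves;
- the record of a leaf of minimum threshold in its subtree;
- a $5\times5$ matrix that is still to be applied to its children.

To *tag* a node with a matrix, apply the matrix to the node's records and multiply it into the pending matrix. To *push* a node, tag its children with its pending matrix and reset that matrix to the identity. Both steps cost $O(1)$. We push whenever we descend, so only current records are compared.

By Lemma 8, adding one polynomial to all records in a subtree preserves the order of their thresholds. So does applying $H_\tau$ when $\theta>-1/\tau$. Hence the stored minima remain correct under tagging.

An *edit* inserts, deletes or changes one leaf. We push along the paths to that leaf and its neighbours and perform the usual 2–3 tree update, pushing any node whose children are moved. After a batch of edits, we recompute the affected records from the bottom up. This costs $O(\log N)$ per edit.

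*Evaluate* is a search from the root.

*Envelope.* While $\theta\le-1/\tau$, use the stored minima to list all leaves of threshold $\theta$, at cost $O(\log N)$ each, and delete the dead ones. The hypothesis of Lemma 7 holds in every round, because the end pieces never change. By that lemma, at least a third of the listed leaves are deleted, and $H_\tau f$ is unchanged. Once $\theta>-1/\tau$, tag the root with (5). Lemma 8 shows that the result is correct.

*AddCost.* Let the chain represent $g$. Split its arcs at the breakpoints of $\varphi$. On each interval where $\varphi=+\infty$, delete the arcs. On each other interval, add the polynomial of $\varphi$ by tagging $O(\log N)$ subtrees.

At each breakpoint $u$ with $\varphi(u)<\infty$, insert the post $(u,g(u)+\varphi(u))$, with one exception. If there are arcs $L,R$ on both sides that take this value at $u$ and satisfy $L'(u)\ge R'(u)$, insert nothing, and delete one of them if $L=R$.

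Lower semicontinuity gives $\Delta\ge0$ at every new post. It also ensures that no arc adjoins a breakpoint where $\varphi=+\infty$. The exception ensures (C2). So we have a chain for $g+\varphi$. Only the $O(m)$ records next to breakpoints need recomputing, together with the ancestors of edited or tagged nodes.

*Sum.* List the first chain in $O(p)$ operations. Traverse the tree of the second from left to right, keeping a pointer into the sorted breakpoints of the first. The first and last records of a node give the closed interval that it covers.

If this interval contains no breakpoint of the first chain, tag the node with the appropriate arc of the first chain. This also updates the neighbours in its records correctly, because the same arc applies slightly beyond the interval. Otherwise push the node and visit its children. At a leaf, replace the leaf by the pieces of the sum on its cell. This creates fewer than $p$ extra leaves in total, and fewer than the first chain had.

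The set $U$ of nodes whose intervals contain a breakpoint is a union of at most $2p$ root-to-leaf paths. There are at most $q/2^j$ nodes at height $j$, so

$$|U|\le\sum_{j\ge0}\min(2p,\ q/2^j)=O(p\log(1+q/p)).$$

Restore balance from the bottom up. Split a node with $D>3$ children into $\lfloor D/2\rfloor$ nodes with two or three children each, and add levels above the root if necessary. A node that receives $e$ extra children passes at most $(e+1)/2$ extra nodes to its parent. So rebalancing and recomputing records cost $O(|U|+p)$.

Adjacent arcs of the sum can be equal where the two chains share a breakpoint. We remove such repetitions by ordinary deletions before recomputing the records. ∎

## 4. Proof of Theorem 1

Discard edges with $Q_{vw}=0$, treat each tree separately, and root it. Replacing some variables by their negatives, from the root downwards, makes every edge coefficient negative. For a vertex $v$ with parent $w$, write $Q_{vw}=-1/\tau_v$. Then

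$$Q_{vw}x_vx_w=\frac{(x_v-x_w)^2}{2\tau_v}-\frac{x_v^2+x_w^2}{2\tau_v}.$$

Absorb the last term into $\varphi_v$ and $\varphi_w$. Let $f_v(y)$ be the optimal cost of the subtree of $v$ subject to $x_v=y$. It satisfies

$$f_v=\varphi_v+\sum_{v'\text{ child of }v}H_{\tau_{v'}}f_{v'}.$$

We evaluate this recursion in postorder using Sum, AddCost and Envelope. At a leaf we start from the zero polynomial.

**Envelope is applicable.** Fix feasible values for all variables outside the subtree of $v$. The growth condition gives

$$f_v(y)+\frac{(y-x_w)^2}{2\tau_v}\ge\varepsilon y^2-C'$$

for some constant $C'$. An end arc of $f_v$ has an unbounded cell, so its curvature exceeds $-1/\tau_v$. An end post has infinite curvature.

**Running time.** Only $O(N)$ pieces are created by the initializations and by AddCost. The other procedures lower the total number of pieces by at least the number they delete. So all deletions together cost $O(N\log N)$. The remaining costs of AddCost and Envelope also total $O(N\log N)$.

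Give a chain the *weight* $\sum(m_v+1)$, summed over the vertices that have contributed to it. A chain has at most twice as many pieces as its weight. Apart from deletions, summing chains of weights $p\le q$ therefore costs

$$O\big(p\log(1+q/p)\big)=O\Big(\log\binom{p+q}{p}\Big).$$

Consider the sum of $\log(\text{weight}!)$ over all current chains. This Sum increases it by exactly $\log\binom{p+q}p$. It never decreases, and it never exceeds $\log N!$. So all Sums cost $O(N\log N)$.

**Recovering a minimizer.** The root function is lower semicontinuous and coercive, so it has a largest minimizer $y^*$. Suppose $y^*$ is not the position of a post. Minimality and (J1) force both one-sided derivatives at $y^*$ to vanish. The arc immediately to its right then has positive curvature, since $y^*$ is the largest minimizer. So it suffices to scan the posts and the vertices of strictly convex arcs that lie in their cells, as in [3].

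Suppose the parent value $x_w$ is known. Let $P$ be an arc of $H_{\tau_v}f_v$ whose cell contains $x_w$, and set

$$x_v=x_w-\tau_vP'(x_w).$$

To see that this is optimal, first take $x$ in the interior of the cell. By coercivity, the infimum in (1) is attained at some $y$. The function $f_v(y)+(\cdot-y)^2/(2\tau_v)$ lies above $P$ near $x$ and equals it at $x$. Hence $P'(x)=(x-y)/\tau_v$. The case of an endpoint follows by taking limits and using lower semicontinuity.

To access the earlier chains, log every memory write of the forward pass and then undo the writes in reverse order. This reaches parents before their children and costs $O(N\log N)$.

**Bit length.** Every piece is obtained by choosing one piece of $\varphi_v$ for each contributing vertex and combining them by (5) and (6), with each choice used once. Take integer codes. The map (5) is linear and (6) is bilinear, so bit lengths grow additively and remain polynomial in the input length.

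Normalize an arc to $h_0=1$ before using it in (6), and normalize newly created pieces. Every stored matrix or code then arises from a product of $O(N)$ matrices of polynomial bit length. In the backward pass, each $x_v$ is an affine function of $x_w$ with coefficients of polynomial length. So all numbers have polynomial length. ∎

## 5. Matrices with a tridiagonal inverse

### 5.1 Reduction to a recurrence

A shortest-path formulation of this case is given in [4]. We derive the form that we need.

Let $T=Q^{-1}$. Since $\lambda\ge0$, problem (P) amounts to minimizing

$$\sum_{i\in S}\lambda_i-\tfrac12c_S^\top(Q_{SS})^{-1}c_S=\sum_{i\in S}\lambda_i-\tfrac12\min\{\xi^\top T\xi:\ \xi_S=c_S\}\tag{8}$$

over index sets $S$. The equality is the Schur complement formula. If $\xi$ attains the inner minimum, then $x=-T\xi$ vanishes outside $S$ and satisfies $(Qx)_S=-c_S$. It is therefore the optimal vector supported in $S$.

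We may assume that all entries $T_{i,i-1}$ are nonzero, since otherwise the problem splits into blocks. A cardinality budget $K$ can be divided among the blocks by the usual knapsack recursion in $O(Kn)$ operations.

Completing squares from $i=n$ downwards gives, in $O(n)$ operations,

$$\xi^\top T\xi=d_1\xi_1^2+\sum_{i=2}^nd_i(\xi_i-\rho_i\xi_{i-1})^2,\qquad d_i>0,\ \rho_i\ne0.$$

Put $g_1=1$ and $g_i=\rho_ig_{i-1}$. Define

$$t_0=s_0=0,\qquad t_i=t_{i-1}+\frac1{d_ig_i^2},\qquad s_i=\frac{c_i}{g_i}.$$

With $\zeta_i=\xi_i/g_i$ and $\zeta_0=0$, the quadratic form becomes $\sum_i(\zeta_i-\zeta_{i-1})^2/(t_i-t_{i-1})$, and the constraints become $\zeta_i=s_i$ for $i\in S$. By Cauchy–Schwarz, the optimal $\zeta$ is linear in $t$ between consecutive elements of $\{0\}\cup S$ and constant after the last one.

The optimum of (P) is therefore $\min_iD(i)$, where $D(0)=0$ and

$$D(i)=\lambda_i+\min_{0\le j<i}\Big[D(j)-\frac{(s_i-s_j)^2}{2(t_i-t_j)}\Big].\tag{9}$$

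### 5.2 Proof of Theorem 2

Forward pruning alone cannot speed up (9) in the worst case. Already for the Potts model, there are inputs on which no index can be discarded [18]. We instead prune *backwards in time*, inside a divide-and-conquer recursion.

**Lemma 10.** Let $A$ and $B$ be sets of at most $m$ indices each, with $\max A<\min B$. Suppose $D(j)$ is known for all $j\in A$. Then the minimum in (9) restricted to $j\in A$, and an index attaining it, can be found for all $i\in B$ in $O(m\log(m+1))$ operations.

*Proof.* For $t>t_{\max A}$, define

$$E_t(s)=\min_{j\in A}q_{j,t}(s),\qquad q_{j,t}(s)=D(j)-\frac{(s-s_j)^2}{2(t-t_j)}.$$

Suppose $\tau>0$ and $t-\tau>t_{\max A}$. Then $q_{j,t}$ has curvature $-1/(t-t_j)>-1/\tau$, and completing the square gives $H_\tau q_{j,t}=q_{j,t-\tau}$. Since $H_\tau$ commutes with pointwise minima,

$$H_\tau E_t=E_{t-\tau}.\tag{10}$$

The function $E_t$ is a minimum of polynomials, so it is represented by a plain chain. Any two of these polynomials meet at most twice. Their lower envelope therefore has at most $2m-1$ arcs, and the standard merging algorithm builds it in $O(m\log(m+1))$ operations [19].

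Build this chain for $t=t_{\max B}$, and label each arc with its index $j$. Visit the indices $i\in B$ in decreasing order. For each one, call Evaluate at $s_i$. Then move to the next smaller time by calling Envelope, which is correct by (10).

No pieces are created during this sweep, so at most $2m-1$ are deleted. Proposition 9 gives the bound. ∎

To evaluate (9) on a range of indices, first solve its left half recursively. Then use Lemma 10 to update the best known value of every index in the right half. Finally, solve the right half recursively.

Every pair $j<i$ is accounted for after $D(j)$ is final and before $D(i)$ is used. The cost satisfies $C(n)=2C(n/2)+O(n\log n)$, so it is $O(n\log^2n)$. The minimizing indices give $S$, and then $\xi$ and $x$, in $O(n)$ further operations.

For the cardinality constraint, compute layers $D_1,\dots,D_K$, using $D_{k-1}$ on the right side of (9) to obtain $D_k$. Here $D_k(0)=0$ and $D_0(i)=+\infty$ for $i>0$, and indices of infinite value are omitted from $A$. Each layer costs $O(n\log^2n)$. ∎

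### 5.3 Proof of Corollary 3

Define the $(n-1)\times n$ matrix $B$ by $(Bz)_i=z_{i+1}-\gamma_iz_i$, and let $W=\operatorname{diag}(w_i)$. We have

$$\min\{\alpha_i(Bz)_i^2,\ \lambda_i\}=\min_{x_i}\Big[\alpha_i\big((Bz)_i-x_i\big)^2+\lambda_i\mathbf 1[x_i\ne0]\Big].$$

For fixed $x$, minimizing the quadratic terms over $z$ is a weighted least-squares problem, with an equality constraint wherever $\alpha_i=\infty$. Put

$$M=BW^{-1}B^\top+\operatorname{diag}(1/\alpha_i).$$

The minimum is $(x-By)^\top M^{-1}(x-By)$, and it is attained at $z=y+W^{-1}B^\top M^{-1}(x-By)$.

The matrix $M$ is tridiagonal. It is positive definite because $B$ has full row rank. Up to a constant, we have obtained (P) with $Q^{-1}=M/2$ and $c=-2M^{-1}By$. Computing $c$ and recovering $z$ each require one tridiagonal solve, so Theorem 2 gives the first claim.

For $K$-segmentation, take $\alpha=\infty$, $\gamma=1$ and $\lambda=0$, and impose $\|x\|_0\le K-1$. ∎

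## 6. Limits

**Proposition 11.** Solving (P) requires $\Omega(n\log n)$ operations in the algebraic computation tree model, even when $Q$ is supported on a star.

*Proof.* For $y\in[0,2n]^n$, let

$$\mathrm{OPT}(y)=\min_x\Big[\frac{x_0^2}{8n^2}+\sum_{i=1}^n\big((x_0-x_i-y_i)^2+\mathbf 1[x_i\ne0]\big)\Big].$$

Up to an additive term computable in $O(n)$ operations, this is an instance of (P) on a star. Minimizing over $x_i$ turns the $i$th summand into $\min\{(x_0-y_i)^2,1\}$.

If $y$ is a permutation of $(2,4,\dots,2n)$, at most one summand is less than $1$, so $\mathrm{OPT}(y)\ge n-1$. If $y_i=y_j$ for some $i\ne j$, then choosing $x_0=y_i$ gives $\mathrm{OPT}(y)\le n-\frac32$.

Every path between two different permutations passes through a point with two equal coordinates. So the semialgebraic set $\{y\in[0,2n]^n:\mathrm{OPT}(y)\ge n-1\}$ has at least $n!$ connected components. Ben-Or [20] proved that deciding membership in a subset of $\mathbb R^n$ with $k$ components requires depth $\Omega(\log k-n)$. The claim follows. ∎

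**Proposition 12.** Problem (P) is NP-hard when $Q^{-1}$ is supported on a star.

*Proof.* Take a Subset Sum instance with positive integers $a_1,\dots,a_n$ and target $b>0$. Define $T=Q^{-1}$ by $\xi^\top T\xi=\xi_0^2+\sum_{i=1}^n(\xi_i-\xi_0)^2$. Put

$$c_0=0,\qquad c_i=a_i+b,\qquad\lambda_i=\tfrac12a_i^2,\qquad\lambda_0=\tfrac12\sum_ic_i^2.$$

If $0\in S$, then (8) is nonnegative. Otherwise, minimizing over $\xi_0$ shows that (8) equals

$$\frac12\sum_{i\in S}(a_i^2-c_i^2)+\frac{\big(\sum_{i\in S}c_i\big)^2}{2(|S|+1)}=\frac{\big(\sum_{i\in S}a_i-b\big)^2}{2(|S|+1)}-\frac{b^2}2.$$

So the optimum is $-b^2/2$ exactly when some subset sums to $b$. ∎

Theorem 1 cannot be extended to treewidth two unless P = NP, because box-constrained quadratic programming is strongly NP-hard there [3]. Whether one logarithmic factor can be removed from Theorem 2 remains open.

## References

1. P. Liu, S. Fattahi, A. Gómez, S. Küçükyavuz. A graph-based decomposition method for convex quadratic optimization with indicators. *Math. Programming*, 2023.
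2. A. Bhathena, S. Fattahi, A. Gómez, S. Küçükyavuz. A parametric approach for solving convex quadratic optimization with indicators over trees. arXiv:2404.08178.
3. A. Del Pia, A. Khajavirad. Treewidth and the complexity of box-constrained quadratic programs. arXiv:2609.35595.
4. J. Lee, A. Gómez, A. Atamtürk. Convexification of multi-period quadratic programs with indicators. arXiv:2412.17178.
5. K. Hohm, M. Storath, A. Weinmann. An algorithmic framework for Mumford–Shah regularization of inverse problems in imaging. *Inverse Problems*, 2015. See also M. Storath, L. Kiefer, A. Weinmann, arXiv:1803.06156.
6. G. Winkler, V. Liebscher. Smoothers for discontinuous signals. *J. Nonparametric Statistics*, 2002.
7. S. Jewell, D. Witten. Exact spike train inference via $\ell_0$ optimization. *Ann. Applied Statistics*, 2018.
8. R. Bellman. On the approximation of curves by line segments using dynamic programming. *Comm. ACM*, 1961.
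9. H. V. Jagadish, N. Koudas, S. Muthukrishnan, V. Poosala, K. Sevcik, T. Suel. Optimal histograms with quality guarantees. *VLDB*, 1998.
10. A. Bhathena et al. Solving convex quadratic optimization with indicators over structured graphs. arXiv:2603.02103.
11. S. Fattahi, A. Gómez. Probabilistically exact convexification of mixed-integer quadratic optimization with indicators. arXiv:2611.15492.
12. R. Killick, P. Fearnhead, I. Eckley. Optimal detection of changepoints with a linear computational cost. *JASA*, 2012.
13. N. Tatti. Fast sequence segmentation using log-linear models. *Data Mining and Knowledge Discovery*, 2013; arXiv, 2019.
14. G. Rigaill. A pruned dynamic programming algorithm to recover the best segmentations with 1 to $K_{\max}$ change-points. *J. Société Française de Statistique*, 2015.
15. P. K. Agarwal, J. M. Phillips, B. Sadri. Lipschitz unimodal and isotonic regression on paths and trees. arXiv:0912.5182.
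16. J. Basch, L. Guibas, J. Hershberger. Data structures for mobile data. *J. Algorithms*, 1999.
17. M. R. Brown, R. E. Tarjan. A fast merging algorithm. *J. ACM*, 1979.
18. V. Runge, C. Truong, S. Querné. DUST: A duality-based pruning method for exact multiple change-point detection. arXiv:2507.02467.
19. M. Sharir, P. K. Agarwal. *Davenport–Schinzel Sequences and Their Geometric Applications*. Cambridge University Press, 1995.
20. M. Ben-Or. Lower bounds for algebraic computation trees. *STOC*, 1983.
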